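\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\pleq}{\preccurlyeq}
\newcommand{\pgeq}{\succcurlyeq}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Sc}{Sc}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title{Sparsified Multigrid for Connection Laplacians\\
by Random Walks and Halving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the sparsified multigrid theorem of Kyng, Lee, Peng,
Sachdeva and Spielman, with all of its work and depth bounds. The theorem
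provides a nearly linear work parallel solver for connection Laplacians and
block diagonally dominant matrices.

Our algorithm approximates Schur complements by sampling short random walks. It
obtains the sampling probabilities from a solver for a random half of the edges.
No expanders or matrix squaring are needed, and the only tool beyond elementary
linear algebra and probability is the matrix Bernstein inequality. We also
recover the existence of linear sized approximate inverses.
\end{abstract}

\section{Introduction}

We give a short proof of the \emph{sparsified multigrid} theorem of Kyng, Lee,
Peng, Sachdeva and Spielman~\cite{KLPSS}. Their solver repeatedly eliminates a
constant fraction of the variables and replaces the resulting Schur complement
by a sparse approximation. We keep this plan. Most of their proof is devoted to
building the sparse approximations, and we simplify that part in two ways.
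\begin{enumerate}
\item \emph{Schur complements are sampled directly.}
The construction in~\cite{KLPSS} uses repeated squaring, a separate final step,
and sparsifiers for weighted cliques and bicliques. These sparsifiers are built
from Ramanujan graphs and then lifted to block matrices. We replace all of this
by one lemma about random walks. When nothing is eliminated, the same lemma is
our edge sparsifier.
\item \emph{The recursion has one rule.}
To find sampling probabilities, we discard each edge with probability $1/2$ and
build a solver for what remains. There is no schedule of sampling rates, and
dense inputs need no separate routine. A short Gaussian integral shows that the
probabilities are good enough.
\end{enumerate}

Simple solvers are already known for graph Laplacians. Kyng and
Sachdeva~\cite{KS} eliminate one vertex at a time and sample the fill. Sachdeva
and Zhao~\cite{SZ} eliminate many vertices at once and sample random walks,
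obtaining a parallel solver with work $O(m\log^3 n\log\log n)$ for constant
accuracy. Both pass leverage score bounds from old edges to new ones through the
triangle inequality for effective resistance. Kyng and Sachdeva note that they
do not know this inequality for block matrices. For those they sketch a more
involved sequential algorithm with running time $O(m\log^3 n+n\log^5 n)$.
Neither paper reaches the bounds of~\cite{KLPSS}.

Our algorithm is closest to those of~\cite{KLPSS} and~\cite{SZ}. We use
Cauchy--Schwarz in place of the triangle inequality. This makes the leverage
score bounds worse by a factor $O(\log\log n)$ at each elimination. The loss is
affordable because the bounds are soon recomputed.

Several ingredients are borrowed. Growing a walk in both directions from a
sampled edge appears in~\cite{CCLPT,JKPS}, and Durfee, Peebles, Peng and
Rao~\cite{DPPR} use it for Schur complements of graph Laplacians. Repeated
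halving is due to Cohen \emph{et al.}~\cite{CLMMPS}, and estimating leverage
scores by random projection to Spielman and Srivastava~\cite{SS}. The choice of
vertices to eliminate, the Jacobi iteration, the use of recursion with summable
errors, and the count that proves Theorem~\ref{thm:cholesky} come
from~\cite{LPS,KLPSS}. We reprove what we need of these. Our contributions are
the walk sampler for block matrices (Lemma~\ref{lem:sample}), the tail bound for
halving (Lemma~\ref{lem:tail}), and the recursion that joins them.

\subsection{Connection Laplacians and Block DD Matrices}

A connection Laplacian is the matrix of a quadratic form
$\sum_{e=(u,v)}w_e\norm{x_u-Q_ex_v}^2$, in which $x_u\in\mathbb{C}^r$, the
weights $w_e$ are positive, and the $Q_e$ are unitary. It belongs to the
following class. All matrix norms are operator norms, and $r$ is a constant.

\begin{definition}
A Hermitian matrix $M$ with $r\times r$ blocks $M_{uv}$ is \emph{block
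diagonally dominant} (bDD) if
$M_{uu}\pgeq\big(\sum_{v\ne u}\norm{M_{uv}}\big)I$ for every $u$.
\end{definition}

Suppose $Mx=b$. We call $\tilde x$ an \emph{$\eps$-approximate solution} if
$\norm{\tilde x-x}_M\le\eps\norm{x}_M$, where $\norm{x}_M^2=x^*Mx$. We write
$A\approx_\eps B$ for $\ee^{-\eps}B\pleq A\pleq\ee^{\eps}B$. Here are the two
results of~\cite{KLPSS}.

\begin{theorem}[Sparsified Multigrid]\label{thm:multigrid}
Let $M$ be bDD, with $n$ block rows and $m$ nonzero blocks. With high
probability, a solver for $M$ can be built in
\[
O(m\log n+n\log^{2+o(1)}n)\ \text{work}\quad\text{and}\quad n^{o(1)}\ \text{depth}.
\]
For every $b$ in the range of $M$ and every $\eps\le1/2$, this solver returns an
$\eps$-approximate solution of $Mx=b$ in
\[
O\big((m+n\log^{1+o(1)}n)\log(1/\eps)\big)\ \text{work}\quad\text{and}\quad
O\big(\log^2n\,\log\log n\,\log(1/\eps)\big)\ \text{depth}.
\]
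\end{theorem}

\begin{theorem}[Sparsified Cholesky]\label{thm:cholesky}
Let $M$ be bDD with $n$ block rows. In expected polynomial time one can find an
ordering of the block rows, a diagonal $D$, and an upper triangular $U$ with
$O(n)$ nonzero blocks, such that $U^*DU\approx_{3/4}M$. Systems in $U$, $U^*$
and $D$ take $O(n)$ work and $O(\log^2n)$ depth to solve.
\end{theorem}

We use the model of~\cite{KLPSS}. Arithmetic is exact, and operations on single
blocks and draws of random numbers have unit cost. As in Section~2 of that
paper, the algorithm of Theorem~\ref{thm:multigrid} is given some lower bound
$\mu>0$ on the nonzero eigenvalues of $M$. The value of $\mu$ does not affect
the work or the depth.

Sections~\ref{sec:background} and~\ref{sec:overview} give the algorithm and
state four lemmas. The appendices contain the complete proofs.

\section{Background}\label{sec:background}

We write $A[x]$ for $x^*Ax$. The relation $\approx_\eps$ is preserved by
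inversion and by congruence, and errors add when it is composed. Suppose that
$V=F\sqcup C$ indexes the block rows of $M\pgeq0$ and that $M_{FF}\succ0$. The
Schur complement is $\Sc(M,F)=M_{CC}-M_{CF}M_{FF}^{-1}M_{FC}$.

\begin{fact}\label{fact:schur}
$\Sc(M,F)[y]=\min\{M[x]:x_C=y\}$. In particular, $\Sc(M,F)$ is monotone in $M$.
\end{fact}

\begin{fact}[Matrix Bernstein~\cite{Tropp}]\label{fact:bernstein}
Let $S\succ0$ have dimension $N$. Let $Y_i$ be independent random matrices with
$0\pleq Y_i\pleq RS$ and $\sum_i\E Y_i\pleq S$. For $0<\delta\le1$, we have
$-\delta S\pleq\sum_i(Y_i-\E Y_i)\pleq\delta S$ except with probability
$2N\exp(-\delta^2/(3R))$.
\end{fact}
\noindent This is the usual inequality applied after conjugating by $S^{-1/2}$,
which makes both the norms of the summands and the total variance at most $R$.

\medskip
We store bDD matrices as graphs. A \emph{contraction} is an $r\times r$ matrix
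of norm at most $1$. For a contraction $Q$ and $a,b\in\mathbb{C}^r$, let
\[
q(a,Q,b)=\norm a^2+\norm b^2-2\operatorname{Re}a^*Qb .
\]
This lies between $0$ and $2(\norm a^2+\norm b^2)$. It equals $\norm{a-Qb}^2$
when $Q$ is unitary.

\begin{definition}
A \emph{network} $G$ is a loopless multigraph on a vertex set $V$ together with
a block diagonal matrix $X\pgeq0$. Each edge $e=(u,v)$ has a weight $w_e>0$ and
a contraction $Q_e$, which becomes $Q_e^*$ when the edge is reversed. The
\emph{matrix of $G$} is
\[
M=X+\sum_eL_e,\qquad\text{where }L_e[x]=w_e\,q(x_u,Q_e,x_v).
\]
The network is \emph{strict} if $X\succ0$. Numbers $\tau_e\ge0$ are
\emph{overestimates} if $L_e\pleq\tau_eM$ for every $e$. Their sum is their
\emph{total}.
\end{definition}

Let $d_u$ be the weighted degree of $u$, so that $M_{uu}=X_{uu}+d_uI$. The
matrix of a network is bDD. Conversely, a bDD matrix is the matrix of the
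network with one edge for each nonzero $M_{uv}$ with $u<v$, where
$w_e=\norm{M_{uv}}$ and $Q_e=-M_{uv}/w_e$. The numbers $\tau_e=1$ are always
overestimates.

Throughout, $n$ is the number of block rows of the original input, which we may
assume is large. Put $\ell=\lceil c_0\ln n\rceil$ for a large constant $c_0$.
All networks will have size polynomial in $n$. \emph{With high probability}
(w.h.p.) means except with probability $n^{O(1)}\ee^{-\Omega(\ell)}$. By the
choice of $c_0$, this is smaller than any prescribed inverse power of $n$.

\section{Overview of the algorithms}\label{sec:overview}

The solver needs a set $F$ that is easy to eliminate, a sparse approximation of
$\Sc(M,F)$, and overestimates with which to sample that approximation. We take
these in turn and then give the recursion. In the four lemmas, $G$ is a network
with vertex set $V$, matrix $M$ and $m$ edges, and $C=V\setminus F$.

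\subsection{Choosing and Eliminating $F$}

Let $w(u,F)$ be the total weight of the edges from $u$ to $F$. We call $F$
\emph{light} if $w(u,F)\le d_u/5$ for all $u\in F$.

\begin{lemma}\label{lem:light}
Given $V'\subseteq V$, we can find w.h.p.\ a light set $F\subseteq V'$ with
$|F|\ge|V'|/40$, in $O((m+|V|)\ell)$ work and $\ell^{O(1)}$ depth.
\end{lemma}

Write $M_{FF}=\Delta+H$. Here $H$ is the sum of the $L_e$ over the edges inside
$F$, and $\Delta$ is block diagonal with $\Delta_{uu}=X_{uu}+w(u,C)I$. For an
even integer $k\ge4$, the Jacobi iteration gives the matrices
\begin{equation}\label{eq:ZU}
Z=\sum_{i=0}^{k-1}(-\Delta^{-1}H)^i\Delta^{-1},\qquad
U=\begin{pmatrix}I&ZM_{FC}\\0&I\end{pmatrix}.
\end{equation}

\begin{lemma}\label{lem:jacobi}
Let $F$ be light, with $M_{uu}\succ0$ for all $u\in F$. Then $\Delta\succ0$ and
$Z^{-1}\approx_{1/2}\Delta$. If $\widetilde S\approx_\eta\Sc(M,F)$, then
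\[
U^*\diag(Z^{-1},\widetilde S)\,U\approx_{\eta+2^{2-k}}M .
\]
\end{lemma}

So an approximate inverse $W$ of the Schur complement yields the approximate
inverse $U^{-1}\diag(Z,W)(U^*)^{-1}$ of $M$. Applying it takes one application
of $W$ and $O(k)$ sparse matrix-vector products.

\subsection{Vertex Sparsification by Random Walks}

The Schur complement is a sum of edges, one for each walk that starts and ends
in $C$ and is otherwise in $F$. When $F$ is light, long walks contribute little.
The procedure \textsc{Sample} draws short ones. It also returns overestimates
for its output, so it can be applied again at once.

\begin{lemma}\label{lem:sample}
There is an absolute constant $c\ge2$ for which the following holds. Let $G$ be
strict, with overestimates $\tau$ of total $T$. Let $F$ be light, let
$0<\eps\le1$, and let $c+\log_2(1/\eps)\le k\le\ell$. Put
$s=\lceil k(T+|V|)\ell/\eps^2\rceil$. Then w.h.p.\
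$\textsc{Sample}(G,\tau,F,\eps)$ returns
\begin{enumerate}
\item a strict network on $C$, with at most $s$ edges, whose matrix satisfies
$\widetilde S\approx_\eps\Sc(M,F)$, and
\item overestimates for that network, of total at most $4k(T+|V|)$.
\end{enumerate}
It takes $O((m+|V|+ks)\ell)$ work and $\ell^{O(1)}$ depth.
\end{lemma}

The set $F=\emptyset$ is allowed. In that case \textsc{Sample} just sparsifies
$G$.

\subsection{Overestimates by Halving}

A \emph{random half} of $G$ keeps $X$, and keeps each edge independently with
probability $1/2$ without reweighting it.

\begin{lemma}\label{lem:estimate}
Let $G$ be strict, with $|V|\le\nu$ and $\ell\le\nu\le m$. Let $G'$ be a random
half of $G$, with matrix $M'$. Given an operator $W'\approx_1(M')^{-1}$, w.h.p.\
$\textsc{Estimate}(G,G',W')$ returns overestimates for $G$ of total
$O(\nu\log(2m/\nu))$. It applies $W'$ to $\ell$ vectors in parallel, and uses
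$O(m\ell)$ further work and $\ell^{O(1)}$ further depth.
\end{lemma}

\subsection{The main algorithm}

The algorithm runs in phases $j=0,1,\dots,J$. Each phase but the last performs
$t$ eliminations. We set
\[
t=\big\lceil\sqrt{\log\ell}\,\big\rceil,\qquad
\beta=(39/40)^t,\qquad n_j=\beta^jn,\qquad
\eps_j=\frac1{4(t+1)(j+1)^2}.
\]
Let $J$ be the least index with $n_J\le\ell$. Then $J=O(\ell/t)$ and $J\le\ell$.
Fix an even $k=\Theta(\log\ell)$ with $k\ge c+\log_2(1/\eps_J)$. We use this $k$
in both \eqref{eq:ZU} and \textsc{Sample}.

\medskip
\noindent\fbox{\begin{minipage}{0.97\textwidth}
$W=\textsc{Build}(G,j)$, where $G$ is a strict network with at most $n_j$
vertices and matrix $M$.
\begin{enumerate}
\item If $j=J$, return $M^{-1}$, computed by Gaussian elimination.
\item If $G$ has at most $n_j$ edges, set $\tau_e\gets1$ for all $e$.\\
Otherwise draw a random half $G'$ and set
$\tau\gets\textsc{Estimate}(G,G',\textsc{Build}(G',j))$.
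\item $(G_0,\tau)\gets\textsc{Sample}(G,\tau,\emptyset,\eps_j)$.
\item For $i=1,\dots,t$: find a light set $F_i$ containing at least $1/40$ of
the vertices of $G_{i-1}$, and set
$(G_i,\tau)\gets\textsc{Sample}(G_{i-1},\tau,F_i,\eps_j)$.
\item $W_t\gets\textsc{Build}(G_t,j+1)$.
\item Return the operator $W_0$ defined by
$W_{i-1}=U_i^{-1}\diag(Z_i,W_i)(U_i^*)^{-1}$ for $1\le i\le t$, where $Z_i$ and
$U_i$ are given by \eqref{eq:ZU} for $G_{i-1}$ and $F_i$.
\end{enumerate}
\end{minipage}}
\medskip

The value of $t$ balances two effects. During a phase the total of the
overestimates grows by a factor $k^{O(t)}$, which is only $\log^{o(1)}n$. So the
next phase receives a network with polylogarithmically many edges per vertex,
and halves it only $O(\log\log n)$ times. Each halving adds a branch to the
recursion. But the number of vertices falls by a factor $\ee^{\Omega(t)}$ per
phase, which exceeds every power of $\log\log n$. Hence the work decreases
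geometrically with $j$, and there are only $n^{o(1)}$ calls.
Appendix~\ref{sec:recursion} makes this count and proves
Theorem~\ref{thm:multigrid}.

For Theorem~\ref{thm:cholesky} we have polynomial time to spend. We compute each
Schur complement exactly, sparsify it to linear size, and eliminate only
vertices that meet few edges. This is done in Appendix~\ref{sec:cholesky}.

\section{Summary}

The bounds of~\cite{KLPSS} can be reached by random sampling alone. Leverage
score bounds for bDD matrices need not be preserved by elimination. It is enough
that they degrade slowly, and Cauchy--Schwarz along short walks guarantees this.
Halving restores them before the loss matters.

\appendix

\section{Light Sets and Jacobi Iteration}

\begin{proof}[Proof of Lemma~\ref{lem:light}]
Put each vertex of $V'$ into $F'$ independently with probability $1/10$, and let
$F=\{u\in F':w(u,F')\le d_u/5\}$. This set is light. By Markov's inequality, a
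vertex of $F'$ is in $F$ with probability at least $1/2$. So
$\E|F|\ge|V'|/20$. As $|F|\le|V'|$, we get $|F|\ge|V'|/40$ with probability at
least $1/40$. Run $\ell$ trials in parallel and keep the largest set.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:jacobi}]
For $u\in F$ we have $w(u,C)\ge4d_u/5$, so $\Delta\succ0$. We also have
$w(u,F)\le w(u,C)/4$, so
\[
H[x]\le2\sum_{u\in F}w(u,F)\norm{x_u}^2\le\tfrac12\Delta[x].
\]
Thus $A=\Delta^{-1/2}H\Delta^{-1/2}$ has its eigenvalues in $[0,1/2]$. Summing
the series in \eqref{eq:ZU} gives
$Z^{-1}=\Delta^{1/2}(I+A)(I-A^k)^{-1}\Delta^{1/2}$. For $a\in[0,1/2]$,
\[
1+a\le\frac{1+a}{1-a^k}\le1+a+2a^k\le1+a+\delta a,
\qquad\text{where }\delta=2^{2-k}\le\tfrac14 .
\]
Hence $M_{FF}\pleq Z^{-1}\pleq M_{FF}+\delta H$. This gives
$\Delta\pleq Z^{-1}\pleq\frac{13}8\Delta$, and $\frac{13}8<\ee^{1/2}$.

Let $\widehat M$ be $M$ with its $FF$ block replaced by $Z^{-1}$. Since
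$\diag(H,0)\pleq M$, we have $M\pleq\widehat M\pleq\ee^\delta M$. Write
$S=\Sc(M,F)$ and $\widehat S=\Sc(\widehat M,F)$. Fact~\ref{fact:schur} gives
$S\pleq\widehat S\pleq\ee^\delta S$, so
$\ee^{-\eta-\delta}\widehat S\pleq\widetilde S\pleq\ee^\eta\widehat S$. Block
elimination gives $\widehat M=U^*\diag(Z^{-1},\widehat S)U$. Therefore
$U^*\diag(Z^{-1},\widetilde S)U$ lies between $\ee^{-\eta-\delta}\widehat M$ and
$\ee^\eta\widehat M$, and so between $\ee^{-\eta-\delta}M$ and
$\ee^{\eta+\delta}M$.
\end{proof}

\section{Sampling Schur Complements}

In this section we prove Lemma~\ref{lem:sample}. We first give the inequality
that replaces the triangle inequality, and then expand the Schur complement into
walks.

\begin{lemma}\label{lem:path}
For contractions $Q_1,\dots,Q_p$ and vectors $a_0,\dots,a_p$,
\[
q(a_0,Q_1\cdots Q_p,a_p)\le p\sum_{i=1}^pq(a_{i-1},Q_i,a_i).
\]
\end{lemma}
\begin{proof}
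Both sides are affine in each $Q_i$. As observed in~\cite{KLPSS}, a contraction
is the average of two unitaries: write each of its singular values as
$(\ee^{\mathrm i\theta}+\ee^{-\mathrm i\theta})/2$. So we may assume that every
$Q_i$ is unitary. Now apply Cauchy--Schwarz to
$a_0-Q_1\cdots Q_pa_p=\sum_iQ_1\cdots Q_{i-1}(a_{i-1}-Q_ia_i)$.
\end{proof}

Let $F$ be light, with $M_{uu}\succ0$ for $u\in F$, and let $S=\Sc(M,F)$. A
\emph{passage} is a directed walk $\omega=(u_0,e_1,u_1,\dots,e_p,u_p)$ of length
$|\omega|=p\ge1$ whose ends are in $C$ and whose other vertices are in $F$. For
$u\in F$, the matrix $K_u=d_uM_{uu}^{-1}$ is a contraction. Define
\[
\pi_\omega=\frac{w_{e_1}\cdots w_{e_p}}{d_{u_1}\cdots d_{u_{p-1}}},\qquad
Q_\omega=Q_{e_1}K_{u_1}Q_{e_2}\cdots K_{u_{p-1}}Q_{e_p},\qquad
Y_\omega[y]=q(y_{u_0},Q_\omega,y_{u_p}).
\]
If $u_0\ne u_p$, then $Y_\omega$ is the matrix of an edge of weight $1$. If
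$u_0=u_p$, it is a positive semidefinite diagonal block.

A \emph{random walk} will always choose each edge with probability proportional
to its weight. At every step from a vertex of $F$, it enters $C$ with
probability at least $4/5$.

\begin{lemma}\label{lem:walks}
$S=X_{CC}+\frac12\sum_\omega\pi_\omega Y_\omega$, where the sum is over all
passages. In particular, $S$ is bDD.
\end{lemma}
\begin{proof}
Write $M=D-A$, where $D$ is the block diagonal part. As $F$ is light, the block
norms in each row of $D_{FF}^{-1}A_{FF}$ sum to at most $1/5$. So the series
\[
S=D_{CC}-\Big(A_{CC}+\sum_{i\ge0}A_{CF}(D_{FF}^{-1}A_{FF})^iD_{FF}^{-1}A_{FC}\Big)
\]
converges absolutely. The $(u,v)$ block of the matrix in parentheses is the sum
of $\pi_\omega Q_\omega$ over the passages from $u$ to $v$. This accounts for
the cross terms of $\frac12\sum_\omega\pi_\omega Y_\omega[y]$.

A random walk from $u\in C$ reaches $C$ again with probability $1$. So the
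$\pi_\omega$ of the passages starting at $u$ sum to $d_u$. By reversal, so do
those of the passages ending at $u$. The squared terms therefore add up to
$\sum_{u\in C}d_u\norm{y_u}^2=(D_{CC}-X_{CC})[y]$. The last claim holds because
bDD matrices form a closed convex cone.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
If $G$ has no edges, return $X_{CC}$. Otherwise, share each block of $X$ among
the edges at its vertex. That is, for $e=(u,v)$ let
\[
\widehat L_e[x]=L_e[x]+\frac{w_e}{d_u}X_{uu}[x_u]+\frac{w_e}{d_v}X_{vv}[x_v],
\qquad
\hat\tau_e=\tau_e+\frac{w_e}{d_u}+\frac{w_e}{d_v}.
\]
Then $\sum_e\widehat L_e\pleq M$ and $\widehat L_e\pleq\hat\tau_eM$. The total
$\widehat T=\sum_e\hat\tau_e$ is at most $T+|V|$.

\emph{The procedure.} Given a directed edge $e$, run independent random walks
from its two ends until they are in $C$. A walk that starts in $C$ is empty.
Together with $e$ they form a passage $\omega(e)$. Let
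$\rho_\omega=\sum_{e\in\omega}\hat\tau_e/w_e$, where sums over $e\in\omega$
count multiplicity.

\medskip
\noindent\fbox{\begin{minipage}{0.97\textwidth}
$\textsc{Sample}(G,\tau,F,\eps)$
\begin{enumerate}
\item Start from $\widetilde S=X_{CC}$, and do the following $s$ times
independently.
\begin{enumerate}
\item Pick a directed edge $e$ with probability $\hat\tau_e/(2\widehat T)$.
\item Draw $\omega=\omega(e)$, abandoning it if its length exceeds $k$.
\item If $|\omega|\le k$, add $\frac{\widehat T}{s\rho_\omega}Y_\omega$ to
$\widetilde S$, as an edge or as part of the block diagonal.
\end{enumerate}
\item Return this network, with overestimate $4k\widehat T/s$ on every edge.
\end{enumerate}
\end{minipage}}
\medskip

The output is strict, has at most $s$ edges, and has total at most
$4k\widehat T$. Each step of a walk is a binary search in a table of prefix
sums, and adjacency lists are built by sorting. This gives the stated work and
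depth. It remains to check the approximation and the overestimates.

The chance that $\omega(e)$ is a given passage $\omega$, with the starting edge
at a given occurrence of $e$, is $\pi_\omega/w_e$. So for nonnegative numbers
$b_e$ attached to the edges and any function $f\ge0$,
\begin{equation}\label{eq:grow}
\sum_{\text{directed }e}b_e\,\E f(\omega(e))
=\sum_\omega\pi_\omega f(\omega)\sum_{e\in\omega}\frac{b_e}{w_e}.
\end{equation}
Taking $b_e=\hat\tau_e$ shows that, before truncation, a trial yields $\omega$
with probability $\pi_\omega\rho_\omega/(2\widehat T)$. Hence
$\E\widetilde S=X_{CC}+\frac12\sum_{|\omega|\le k}\pi_\omega Y_\omega$, which is
at most $S$ by Lemma~\ref{lem:walks}.

\emph{Each sample is small.} Fix $y$, and let $x$ be the extension of $y$ with
$M[x]=S[y]$. Apply Lemma~\ref{lem:path} to the $2|\omega|-1$ factors of
$Q_\omega$, using the vectors
$x_{u_0},x_{u_1},x_{u_1},\dots,x_{u_{p-1}},x_{u_{p-1}},x_{u_p}$. A factor $Q_e$
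contributes $L_e[x]/w_e$. A factor $K_u$ contributes
$2(I-K_u)[x_u]\le2X_{uu}[x_u]/d_u$, which we split between the edges just before
and after it. Therefore
\begin{equation}\label{eq:key}
Y_\omega[y]\le2|\omega|\sum_{e\in\omega}\frac{\widehat L_e[x]}{w_e}
\le2|\omega|\rho_\omega S[y].
\end{equation}
So every sample is at most $RS$, where $R=2k\widehat T/s\le2\eps^2/\ell$. By
Fact~\ref{fact:bernstein}, w.h.p.\
$-\frac\eps4S\pleq\widetilde S-\E\widetilde S\pleq\frac\eps4S$.

\emph{Long passages are negligible.} If $|\omega(e)|\ge p$, then one of the two
walks makes at least $(p-1)/2$ steps. This has probability $O(5^{-p/2})$. Let
$f(\omega)$ be $|\omega|$ if $|\omega|>k$, and $0$ otherwise. Since $\sqrt5>2$,
we get $\E f(\omega(e))=O(2^{-k})$ for every $e$. Use the first inequality in
\eqref{eq:key}, and then \eqref{eq:grow} with $b_e=\widehat L_e[x]$:
\[
(S-\E\widetilde S)[y]=\frac12\sum_{|\omega|>k}\pi_\omega Y_\omega[y]
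\le\sum_{\text{directed }e}\widehat L_e[x]\,\E f(\omega(e))
\le O(2^{-k})\,S[y].
\]
For a suitable $c$, this is at most $\frac\eps4S[y]$.

Together these bounds give
$(1-\frac\eps2)S\pleq\widetilde S\pleq(1+\frac\eps4)S$, so
$\widetilde S\approx_\eps S$. Each new edge is at most
$RS\pleq2R\widetilde S$, so the returned numbers are overestimates.
\end{proof}

\section{Estimating Leverage Scores by Halving}

In this section we prove Lemma~\ref{lem:estimate}. Let $M'$ be the matrix of a
random half of the strict network $G$, and let $N=r|V|$. Put
\[
\sigma_e=\tr\big((M')^{-1}L_e\big),\qquad
\Theta=\sum_{e\in G}\min(1,\sigma_e).
\]
We have $L_e\pleq\sigma_eM'\pleq\sigma_eM$, so the numbers $\min(1,\sigma_e)$
are overestimates. Cohen \emph{et al.}~\cite{CLMMPS} bound the expectation of
such a sum. Our recursion needs a tail bound. Recall that a complex Gaussian
vector with covariance $A^{-1}$ has density $\pi^{-N}\det(A)\,\ee^{-A[z]}$.

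\begin{lemma}\label{lem:tail}
$\displaystyle\E\,\ee^{\Theta/4}\le\binom{N+2rm}{N}$.
\end{lemma}
\begin{proof}
Let $a_e(z)=1-\ee^{-L_e[z]}$ and $\phi(z)=\sum_{e\in G}a_e(z)$. Fix the half,
and let $z$ be Gaussian with covariance $(M')^{-1}$. Then
\[
\E_z\,a_e(z)=1-\frac{\det M'}{\det(M'+L_e)}
\ge1-\frac1{1+\sigma_e}\ge\frac12\min(1,\sigma_e).
\]
By Jensen's inequality,
\begin{equation}\label{eq:jensen}
\ee^{\Theta/4}\le\E_z\,\ee^{\phi(z)/2}
=\pi^{-N}\det(M')\int\ee^{\phi(z)/2-M'[z]}\,dz .
\end{equation}
Write $X$ as a sum of $N$ terms of the form $vv^*$, and each $L_e$ as a sum of
$2r$ such terms. For a set $P$ of $N$ of these $N+2rm$ terms, let $A_P$ be their
sum and let $E_P$ be the set of edges with a term in $P$. Let $\chi_P$ indicate
that all edges of $E_P$ are kept. The Cauchy--Binet formula says that
$\det M'=\sum_P\chi_P\det A_P$.

If $\chi_P=1$, then $M'$ is at least $A_P$ plus the sum of the kept $L_e$ with
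$e\notin E_P$. So for fixed $P$ and $z$, averaging over the half gives
\[
\E\big[\chi_P\,\ee^{\phi(z)/2-M'[z]}\big]
\le\ee^{-A_P[z]}\prod_{e\in E_P}\frac{\ee^{a_e(z)/2}}2
\prod_{e\notin E_P}\ee^{a_e(z)/2}\Big(1-\frac{a_e(z)}2\Big)
\le\ee^{-A_P[z]}.
\]
Now expand the determinant in \eqref{eq:jensen} and take expectations. Each $P$
with $\det A_P>0$ contributes at most
$\pi^{-N}\det(A_P)\int\ee^{-A_P[z]}\,dz=1$, and the others contribute $0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:estimate}]
Since $N\le r\nu$ and $\ell\le\nu\le m$, Lemma~\ref{lem:tail} and Markov's
inequality show that, except with probability $\ee^{-\ell}$,
\[
\Theta\le4\ell+4\ln\binom{r\nu+2rm}{r\nu}=O(\nu\log(2m/\nu)).
\]
It remains to approximate the $\sigma_e$. A Gaussian vector $g$ with covariance
$M'$ can be drawn in $O(m)$ work, by adding independent Gaussians for the blocks
of $X$ and for the kept edges. The vector $z=W'g$ has covariance
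$W'M'W'\approx_2(M')^{-1}$. So $L_e[z]$ is a nonnegative combination of at most
$2r$ standard exponential variables, and its mean is within a factor $\ee^2$ of
$\sigma_e$.

\textsc{Estimate} draws $\ell$ independent copies of $z$ and lets
$\tilde\sigma_e$ be the average of $L_e[z]$ over them. It returns
$\tau_e=\min(1,15\tilde\sigma_e)$. An average of $\ell$ independent standard
exponentials lies in $[1/2,2]$ except with probability $\ee^{-\Omega(\ell)}$. So
w.h.p.\ every $\tilde\sigma_e$ is within a factor $2\ee^2<15$ of $\sigma_e$.
Then the $\tau_e$ are overestimates, and their total is at most $225\,\Theta$.
\end{proof}

\section{Analysis of the Recursion}\label{sec:recursion}

In this section we prove Theorem~\ref{thm:multigrid}. Here $m$ again refers to
the original input, so $m\le n^2$. Let $\lambda=\log(\ell+m/n)$, which is
$O(\ell)$.

\begin{lemma}\label{lem:build}
Let $G$ be a strict network with $n$ vertices, at most $m$ edges, and matrix
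$M$. W.h.p., $\textsc{Build}(G,0)$ returns an operator $W\approx_1M^{-1}$ in
$O(m\ell)+\lambda^2n\ell^{2+o(1)}$ work and $n^{o(1)}$ depth. Applying $W$ takes
$\lambda n\ell^{1+o(1)}$ work and $O(\ell^2\log\ell)$ depth.
\end{lemma}
\begin{proof}
Assume that every use of Lemmas~\ref{lem:light}, \ref{lem:sample}
and~\ref{lem:estimate} succeeds. Assume also that every random half keeps at
most $2/3$ of the edges. This holds w.h.p.\ for each half, because we only halve
networks with more than $\ell$ edges. The counts below show that only
$n^{o(1)}$ such steps can occur before a first failure. So a union bound
justifies both assumptions.

\emph{Accuracy.} The network $G_t$ has at most $\beta n_j=n_{j+1}$ vertices, so
the call in Step~5 is legal. A call in phase $j$ incurs error $\eps_j$ in each
of its $t+1$ uses of \textsc{Sample}. It incurs error $2^{2-k}\le\eps_j$ in each
of its $t$ uses of Lemma~\ref{lem:jacobi}. By induction on the recursion, it
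returns an operator with error at most $\sum_{i\ge j}(2t+1)\eps_i<1$. In
particular, \textsc{Estimate} always receives a valid operator.

\emph{Sizes.} We show by induction that every call in a phase $j\ge1$ has at
most $\ell^7n_j$ input edges. Consider a call in phase $j<J$, with $j=0$ or with
this bound. Step~2 gives overestimates of total $T=O(\lambda n_j)$, by
Lemma~\ref{lem:estimate} with $\nu=n_j$. Each use of \textsc{Sample} multiplies
$T+n_j$ by at most $5k$. So each of $G_0,\dots,G_t$ has at most
\[
s_j=\Lambda\lambda\,\ell\,(j+1)^4n_j
\]
edges, where $\Lambda=O(t^2(5k)^{t+1})$ does not depend on $j$. We have
$\Lambda=\exp(O(\sqrt{\log\ell}\,\log\log\ell))=\ell^{o(1)}$ and
$1/\beta=\ell^{o(1)}$. As $\lambda=O(\ell)$ and $j+1\le\ell$, it follows that
$s_j\le\ell^{6+o(1)}n_{j+1}\le\ell^7n_{j+1}$. Halving only removes edges, so
this completes the induction. Note also that $s_{j+1}\le16\beta s_j\le s_j/2$.

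\emph{Applying the operator.} The operator returned in phase $j<J$ consists of
$t$ eliminations for each phase $i=j,\dots,J-1$ and one dense matrix of
dimension $O(\ell)$. Because of Step~3, the eliminations of phase $i$ involve
only networks with at most $s_i$ edges. Applying the operator therefore takes
$O(kt\sum_{i\ge j}s_i+\ell^2)=O(kts_j)$ work. For $j=0$ this is
$\lambda n\ell^{1+o(1)}$. There are at most $tJ=O(\ell)$ eliminations, each
using $O(k)$ matrix-vector products of depth $O(\ell)$. So the depth is
$O(\ell^2\log\ell)$.

\emph{Number of calls.} A \emph{run} is a maximal sequence of calls linked by
Step~2. Along a run the number of edges shrinks by a factor $2/3$ per call until
it is at most $n_j$. So the run in phase $0$ has $O(\lambda)$ calls, and every
later run has at most $B=O(\log\ell)$ calls. Each call in phase $j<J$ starts one
run in phase $j+1$. Thus phase $j$ has $O(\lambda B^j)$ calls. The number of
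calls in all phases is at most
\[
O(\lambda B^J)=\exp\Big(O\Big(\frac{\ell\log\log\ell}{\sqrt{\log\ell}}\Big)\Big)
=n^{o(1)}.
\]
Each call has depth $\ell^{O(1)}$ outside its subcalls. This proves the bound on
the depth of the construction.

\emph{Work.} A call in phase $j<J$ with $m'$ input edges does
$O(m'\ell+kts_j\ell)$ work outside its subcalls. This includes the $\ell$
applications of an operator made by \textsc{Estimate}. The terms $m'\ell$
decrease geometrically along a run. They sum to $O(m\ell)$ for the first run.
For a run in phase $j\ge1$ they sum to $O(s_{j-1}\ell)$, which we charge to the
call that started the run. A call in phase $J$ costs
$O(s_{J-1}+\ell^3)=O(s_{J-1}\ell)$, and is charged in the same way. The total
work is
\[
O(m\ell)+\sum_{j<J}O(\lambda B^j\cdot kts_j\ell)
\le O(m\ell)+\lambda^2n\ell^{2+o(1)}\sum_{j\ge0}(B\beta)^j(j+1)^4 .
\]
Since $B=O(\log\ell)$ and $\beta=\exp(-\Omega(\sqrt{\log\ell}))$, we have
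$B\beta\le1/2$. So the last sum is $O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multigrid}]
The matrix $M+\mu I$ is the matrix of a strict network. Lemma~\ref{lem:build}
gives an operator $W\approx_1(M+\mu I)^{-1}$. If $m\le n\ell^4$, then
$\lambda=\ell^{o(1)}$. Otherwise, $\lambda=O(\ell)$ gives
$\lambda^2n\ell^{2+o(1)}=O(m\ell)$ and $\lambda n\ell^{1+o(1)}=O(m)$. In both
cases $W$ is built in $O(m\ell+n\ell^{2+o(1)})$ work and applied in
$O(m+n\ell^{1+o(1)})$ work.

We have $M^{1/2}WM^{1/2}\approx_1M(M+\mu I)^{-1}$, and the nonzero eigenvalues
of the right side lie in $[1/2,1]$. So on the range of $M$, the eigenvalues of
$M^{1/2}WM^{1/2}$ lie in $[1/6,3]$. Start from $\tilde x=0$ and repeat
\[
\tilde x\gets\tilde x+\tfrac13W(b-M\tilde x).
\]
Each step multiplies $M^{1/2}(\tilde x-x)$ by $I-\frac13M^{1/2}WM^{1/2}$, and so
multiplies $\norm{\tilde x-x}_M$ by at most $17/18$. Hence $O(\log(1/\eps))$
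steps suffice. Each step applies $M$ and $W$ once.
\end{proof}

The block size enters only through the cost of block operations, the union
bounds, and a factor $r$ in the total in Lemma~\ref{lem:estimate}. With
$\ell=\lceil c_0r\ln n\rceil$, and with $\ell^8$ in place of $\ell^7$, the same
proof gives bounds that are polynomial in $r$.

\section{Linear Sized Approximate Inverses}\label{sec:cholesky}

In this section we prove Theorem~\ref{thm:cholesky}. Like~\cite{KLPSS}, we use
the following extension of the sparsification theorem of~\cite{BSS}.

\begin{fact}[\cite{CHS}]\label{fact:bss}
Given Hermitian positive semidefinite $N\times N$ matrices $B_i$ with sum $B$,
and $0<\eps<1$, one can find in polynomial time weights $y_i\ge0$, of which
$O(N/\eps^2)$ are nonzero, with $B\pleq\sum_iy_iB_i\pleq(1+\eps)B$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:cholesky}]
We proceed in rounds $i=1,2,\dots$, and now let $\eps_i=1/(16i^2)$. Round $i$
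starts with a bDD matrix on $n_i$ vertices, the first being $M$. Write it as a
network and apply Fact~\ref{fact:bss} to the matrices $L_e$. This gives an
$\eps_i$-approximation with $O(i^4n_i)$ edges.

At least half of the vertices meet $O(i^4)$ edges. The isolated ones form a
block diagonal direct summand, which we set aside. Let $V'$ be the rest of these
low degree vertices. Repeat the trial of Lemma~\ref{lem:light} until it gives a
light set $F_i\subseteq V'$ with $|F_i|\ge|V'|/40$. Form $\Delta_i$ and $Z_i$ as
in \eqref{eq:ZU}, using an even $k_i=O(\log(i+1))$ with $2^{2-k_i}\le\eps_i$.
Pass the exact Schur complement to the next round. It is bDD by
Lemma~\ref{lem:walks}. We have $n_{i+1}\le\frac{79}{80}n_i$, so no vertices
remain after $O(\log n)$ rounds. All of this takes expected polynomial time.

Order the vertices by the round in which they were removed. Apply
Lemma~\ref{lem:jacobi} to each round, starting from the last. This gives an
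approximation $U^*D'U$ of $M$ with error $2\sum_i\eps_i<1/4$. Here $D'$ is the
direct sum of the $Z_i^{-1}$ and the blocks that were set aside. The matrix $U$
is the identity plus, in the rows of each $F_i$, the block $Z_iM_{FC}$ of round
$i$. Replacing every $Z_i^{-1}$ by $\Delta_i$ adds $1/2$ to the error. So we
obtain a block diagonal $D$ with $U^*DU\approx_{3/4}M$.

A nonzero off-diagonal block of $U$ in the row of $u\in F_i$ requires a walk
from $u$ of at most $k_i$ steps, each leaving from a vertex of $F_i$. So that
row has at most $(O(i^4))^{k_i}=\exp(O(\log^2(i+1)))$ nonzero blocks. The number
of nonzero blocks in $U$ is therefore at most
\[
n\sum_{i\ge1}\Big(\frac{79}{80}\Big)^{i-1}\exp\big(O(\log^2(i+1))\big)=O(n).
\]
To make $D$ diagonal, factor each of its blocks as $R^*D_0R$, with $D_0$
diagonal and $R$ unit upper triangular, and absorb the factors $R$ into $U$.
This changes no block of $U$ from zero to nonzero. Substitution in $U$ or $U^*$
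handles all the vertices of one round at once. It takes $O(n)$ work in total and
$O(\log n)$ depth per round.
\end{proof}

\end{document}
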